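\documentclass[aps,pra,onecolumn,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\mn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\cP}{\mathcal P}

\begin{document}

\title{Adaptive truncation of bosonic many-body dynamics:\\ Error monitoring and orbital bounds uniform in the particle number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive an error monitor for truncated bosonic dynamics that controls correlation functions uniformly in the particle number $N$, and use it to construct an adaptive truncation of guaranteed accuracy. The interaction is of mean-field type, with strength $\Lambda$ and, for example, an integrable Fourier transform. For any initial state in $M_0$ orbitals, however fragmented, a propagation with at most $M$ orbitals reproduces all normalized $k$-particle correlation functions to within $4k(1+2\Lambda t)^2e^{2\Lambda t}M_0/M$. This bound is independent of $N$, of the trap and dimension, and of the regularization of the single-particle density matrix. The ratio $M_0/M$ is optimal. Orbitals are added by a diagonalization and removed by a weak particle loss, which makes the truncated state mixed. On lattices, a version that keeps the state pure reaches accuracy $\varepsilon$ with $O(\varepsilon^{-2})$ orbitals, again for all $N$.
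\end{abstract}

\maketitle

\section{Introduction}

Ultracold Bose gases make it possible to follow the growth of many-body correlations in real time \cite{Bloch}. Many of the states involved are fragmented, so that several orbitals are macroscopically occupied and no single mean field describes them \cite{Mueller}. Their dynamics is commonly computed by keeping $M$ time-dependent orbitals in the field operator. This is the multiconfigurational time-dependent Hartree method for bosons (MCTDHB) \cite{Alon,Lode}. Its practical value depends on how large $M$ has to be, in particular when $N$ is large.

Lee and Fischer \cite{LF} approached this question through McLachlan's principle \cite{McLachlan}. Their main result is an explicit formula for the instantaneous error $\eta=\|(H-i\partial_t)\Phi\|$ of the truncated state $\Phi$ ($\hbar\equiv1$). They proposed to monitor $\eta$ and, when it grows, to add orbitals found by steepest constrained descent. This also gives a way to leave states whose single-particle density matrix (SPDM) is singular. The time integral of $\eta$ bounds the norm error of the wave function \cite{Lubich}. Related error measures, and eigenvector rules for new orbitals, were developed later \cite{Manthe,MB,MTM}. Two problems remain. For fragmented states $\eta$ can be of order $\sqrt N$, and the norm bound then gives no information after a time of order $N^{-1/2}$. Furthermore, none of these rules comes with a bound on the number of orbitals it will need.

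Rigorous results on low-rank dynamics answer parts of the second problem. The error analysis of the multiconfigurational equations in \cite{Conte} depends on the smallest occupation. That of robust rank-adaptive integrators \cite{CKL} assumes that the discarded part of the dynamics is small. Recent thresholding integrators \cite{BDS,BJSV,DSZ} control both the error and the rank, the latter relative to best approximations. Their constants contain the norm of the potential or a Lipschitz constant, which here is of order $N$. Independence of $N$ has been achieved near a single condensate, by Monte Carlo sampling of product states \cite{CCD} and within a Bogoliubov ansatz \cite{LLP}. We know of no method whose accuracy at given $M$ is guaranteed for all $N$ and for arbitrary initial states.

Here we solve both problems for correlation functions. We first show that $\eta$ enters their error with an additional factor $N^{-1/2}$. We also obtain a second monitor, the largest Schmidt coefficient of the residual, whose global minimum over the added orbitals is found by one diagonalization. We then introduce a way to remove orbitals whose total error does not depend on how often it is applied. Together these give an error proportional to $M_0/M$, Eq.~\eqref{main}, and we prove that no $M$-orbital method has a better worst-case dependence on this ratio.

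Several tools are borrowed. The growth of a sum of Schmidt coefficients was bounded for lattice bipartitions in \cite{Kim}, and used there to control matrix product simulations. Our estimate \eqref{d1} is a form of the mean-field commutator bound of \cite{ES}, written with the Lipschitz constant of \cite{DP}. Weighting a residual with a backward-evolved observable is the duality method of \cite{BR}. Shrinking all singular values, and charging the error to the decrease of their sum, adapts an idea from matrix sketching \cite{FD}. Multiconfigurational density operators appear in \cite{Raab}. The new ingredients are the estimate \eqref{dpi}, which leads to the order $1/M$ instead of $M^{-1/2}$, and the realization of the shrinkage as particle loss.

\section{Variational principle}

\subsection{Truncating the state}

We consider $N\ge2$ bosons with one-particle space $\mathfrak h=L^2(\Omega)$. The set $\Omega$ is a region of any dimension or a lattice, possibly with internal states. The Hamiltonian is
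\be
H=\sum_{i}h_i(t)+V,\qquad V=\frac1{N-1}\sum_{i<j}w_{ij}.
\ee
The operator $h(t)$ contains the kinetic energy and the trap. We only require that it generate a strongly continuous unitary propagator. For the pair potential we assume, with real functions $A_\alpha$, signs $\epsilon_\alpha=\pm1$ and some $\Lambda>0$,
\be\label{w}
w(x,y)=\sum_\alpha\epsilon_\alpha A_\alpha(x)A_\alpha(y),\qquad \sum_\alpha A_\alpha(x)^2\le\Lambda .
\ee
In particular $|w|\le\Lambda$. An even potential $w(x-y)=\int dp\,\hat w(p)e^{ip(x-y)}$ has this form with $\Lambda=\int|\hat w|$. To see this, write $\cos p(x-y)=\cos px\cos py+\sin px\sin py$, and expand in orthonormal bases for the positive and negative parts of $\hat w$. The on-site interaction $w=\pm\Lambda\delta_{xy}$ on any lattice is another example.

We work in the interaction picture of $h(t)$. The $A_\alpha$ then become time-dependent Hermitian operators with $\sum_\alpha A_\alpha^2\le\Lambda$. The exact dynamics is generated by the bounded, strongly continuous operator $V(t)$, whose propagator we call $U$.

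The quantities to be computed are the expectation values of
\be\label{O}
O=\frac{(N-k)!}{N!}\sum_{i_1,\dots,i_k\ {\rm distinct}}B_1(i_1)\cdots B_k(i_k),\qquad B_l=B_l^\dagger,\quad\|B_l\|\le1 ,
\ee
where $B_l(i)$ acts on particle $i$. These are the normalized, normally ordered $k$-particle correlation functions. We write $\mathcal E_O(t)$ for the absolute difference between the exact and the truncated expectation value at time $t$.

The truncated evolution will be allowed to lose particles. We therefore add to $\mathfrak h$ a state $|\varnothing\rangle$ on which $h$, $A_\alpha$ and $B_l$ vanish, and denote by $\Pi$ the projector onto $\mathfrak h$. The truncated state is a permutation invariant density operator $\varrho$ that commutes with each $\Pi_i$ and is Bose symmetric in the surviving particles. In second quantization this is a density operator for at most $N$ bosons. We represent $\varrho$ by a purification $\Phi$, with an auxiliary space on which nothing acts. For a pure $N$-boson state, $\Phi$ is the usual wave function and $\varnothing$ can be ignored. The SPDM is $\gamma=\Pi(\tr_{2\dots N}\varrho)\Pi$, so that $\tr\gamma\le1$, and $\gamma^{(2)}$ is defined in the same way. The supremum of $\mathcal E_O$ over all $O$ with $k=1$ is the trace-norm error of $\gamma$.

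Let $P$ project onto the orbitals in use, and set
\be
Q=\Pi-P,\qquad \cP=\prod_i(1-Q_i).
\ee
Truncation means that $Q_i\Phi=0$ for all $i$. The orbitals move according to $i\partial_t\phi=\Xi\phi$ with $\Xi=Q\Xi P$. The possible velocities are thus $i\partial_t\Phi=X+\sum_i\Xi_i\Phi$, where $X=\cP X$ describes the change of the coefficients. Define the residual $R=V\Phi-i\partial_t\Phi$ and $\eta=\|R\|$. We minimize $\eta^2+N\delta\,\tr\Xi^\dagger\Xi$, where $\delta$ is a regularization parameter. Since $\cP\Xi_i\Phi=0$, the minimum over $X$ gives
\be\label{eom1}
X=\cP V\Phi,\qquad R=(1-\cP)V\Phi-\sum_i\Xi_i\Phi,\qquad \cP R=0 .
\ee

For the orbitals, put
\be
V_i=\frac1{N-1}\sum_{j\ne i}w_{ij},\qquad Z_i=Q_iV\Phi=Q_iV_i\Phi .
\ee
The vectors $\Xi_i\Phi$ are mutually orthogonal, and $\langle\Xi_i\Phi|(1-\cP)V\Phi\rangle=\langle\Xi_i\Phi|Z_i\rangle$. Hence $\eta^2=N\|Z_1-\Xi_1\Phi\|^2$ plus a term independent of $\Xi$. Write the Schmidt decomposition between particle $1$ and the rest as $\Pi_1\Phi=\sum_a\sigma_a\phi_a\otimes\chi_a$. Here $\sigma_1\ge\sigma_2\ge\dots$, and the $\sigma_a^2$ and $\phi_a$ are the eigenvalues and eigenvectors of $\gamma$. The minimizer is $\Xi\phi_a=\sigma_a(\sigma_a^2+\delta)^{-1}\langle\chi_a|Z_1\rangle$, that is,
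\be\label{eom2}
\Xi=Q\,\tr_2\!\big(w_{12}\gamma^{(2)}\big)(\gamma+\delta)^{-1}P,\qquad
Q_1R=Z_1-\Xi_1\Phi=\Big(1\otimes\frac{\delta}{\omega+\delta}\Big)Z_1 ,
\ee
where $\omega=\sum_a\sigma_a^2|\chi_a\rangle\langle\chi_a|$ is the density operator of the rest in $\Pi_1\Phi$.

For pure states and $\delta\to0$ these are the MCTDHB equations, and $\eta^2$ is the error evaluated in \cite{LF}. For $\delta=\infty$ the orbitals follow $h$ alone, as the newly added orbitals do in \cite{LF}. For every $\delta\in(0,\infty]$ the equations are locally Lipschitz, preserve norm and orthonormality, and satisfy $\|\Xi\|\le\Lambda/(2\sqrt\delta)$. They therefore have a unique global solution, whether or not $\gamma$ is invertible.

\subsection{Growth of the Schmidt sum}

Fix a particle $i$. For a vector $X$, let $\|X\|_\pi$ be the sum and $\|X\|_\infty$ the largest of its Schmidt coefficients between particle $i$ and the rest. These are the trace norm and the operator norm of $X$ read as a matrix. Neither increases under a product $E\otimes F$ of contractions, and
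\be\label{dual}
|\langle X|X'\rangle|\le\|X\|_\pi\|X'\|_\infty .
\ee
For operators we write $\mn{T}=\sup_X\|TX\|_\pi/\|X\|_\pi$. For families of operators we use the norm $c(E)=\|\sum_\alpha E_\alpha^\dagger E_\alpha\|^{1/2}$.

If the $E_\alpha$ are Hermitian and act on particle $i$, and the $F_\alpha$ act on the rest, then
\be\label{CS}
T=\sum_\alpha E_\alpha\otimes F_\alpha\quad\Longrightarrow\quad \|T\|\le c(E)c(F),\qquad \mn{T}\le c(E)c(F).
\ee
Both bounds follow from the Cauchy--Schwarz inequality. For the first, use $|\langle X'|TX\rangle|\le\sum_\alpha\|E_\alpha X'\|\|F_\alpha X\|$. For the second, apply $\|T(f\otimes\chi)\|_\pi\le\sum_\alpha\|E_\alpha f\|\|F_\alpha\chi\|$ to each term of a Schmidt decomposition.

Now $V_i=\sum_\alpha\epsilon_\alpha A_\alpha(i)\otimes\frac1{N-1}\sum_{j\ne i}A_\alpha(j)$, so that $\mn{V_i}\le\Lambda$. The remainder $V-V_i$ is large, but it acts only on the rest and its propagator preserves $\|\cdot\|_\pi$. Summing the Dyson series in $V_i$ gives
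\be\label{U}
\mn{U(t,s)}\le e^{\Lambda|t-s|}.
\ee

The same argument applies to the truncated dynamics. In the basis of the moving orbitals its generator is $\cP V_1\cP$ plus a Hermitian operator on the rest. Both commute with $\Pi_1$, and $\cP$ is a product of contractions. The Schmidt sum
\be\label{S}
S=\|\Pi_1\Phi\|_\pi=\tr\sqrt\gamma\qquad\text{therefore obeys}\qquad S(t)\le e^{\Lambda(t-s)}S(s)\quad(t\ge s),
\ee
however the orbitals move. We call its initial value $S_0$. For a state in $M_0$ orbitals, $1\le S_0^2\le M_0$.

\section{Sensitivity of correlation functions to single particles}

Fix a final time $t$ and write $\tau=t-s$. For a subset $I$ of the particles, let $V_I$ and $O_I(t)$ consist of those terms of $V$ and $O$ that involve only particles in $I$. The prefactors are left unchanged. Evolve backward by $i\partial_sO_I=[V_I,O_I]$. Then $O_I(s)$ acts trivially outside $I$. The effect of deleting one or two particles is
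\be
\Delta_{I,j}=O_I-O_{I\setminus j},\qquad \Delta_{I,ij}=\Delta_{I,i}-\Delta_{I\setminus j,i}.
\ee
We omit the index $I$ when it is the set of all particles. Let $d_1(s)$ and $d_2(s)$ be the largest operator norms of these first and second differences. Counting terms in \eqref{O} gives
\be\label{final}
d_1(t)\le\frac kN,\qquad d_2(t)\le\frac{k(k-1)}{N(N-1)},\qquad \mn{\Delta_j(t)}\le\frac kN ,
\ee
where $\mn{\cdot}$ refers to particle $j$. The last bound holds because each term of $O$ is a product of contractions.

With $V_{I,j}=V_I-V_{I\setminus j}$, the first difference satisfies
\be\label{D1}
i\partial_s\Delta_{I,j}=[V_I,\Delta_{I,j}]+[V_{I,j},O_{I\setminus j}].
\ee
The source term equals $\sum_\alpha\epsilon_\alpha A_\alpha(j)\otimes F_\alpha$, where
\be
F_\alpha=\frac1{N-1}\sum_{l\in I\setminus j}[A_\alpha(l),O_{I\setminus j}]=\frac1{N-1}\sum_{l\in I\setminus j}[A_\alpha(l),\Delta_{I\setminus j,l}] .
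\ee
The triangle inequality gives $c(F)\le2\sqrt\Lambda\,d_1$. By \eqref{CS}, the source is at most $2\Lambda d_1$ in both $\|\cdot\|$ and $\mn{\cdot}$. The first term of \eqref{D1} generates a unitary conjugation. Hence $d_1(s)\le k/N+2\Lambda\int_s^td_1$, and
\be\label{d1}
d_1(s)\le\frac kN\,e^{2\Lambda\tau}.
\ee

The integrated form of \eqref{D1} for the full system is
\be
\Delta_j(s)=U(s,t)\Delta_j(t)U(t,s)+i\int_s^tds'\,U(s,s')\,[V_j,O-\Delta_j](s')\,U(s',s).
\ee
By \eqref{U}, each pair of propagators increases $\mn{\cdot}$ by at most $e^{2\Lambda(s'-s)}$. With \eqref{final} and \eqref{d1} we obtain
\be\label{dpi}
\mn{\Delta_j(s)}\le\frac kN\,\kappa(\tau),\qquad \kappa(\tau)=(1+2\Lambda\tau)e^{2\Lambda\tau}.
\ee
Thus $\Delta_j$ is of order $1/N$ also when it acts on Schmidt sums. Moreover, $V$ and $O$ commute with $\Pi_j$, and reduce to their versions without particle $j$ when that particle is in $\varnothing$. Therefore
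\be\label{supp}
\Delta_j=\Pi_j\Delta_j\Pi_j .
\ee

For the second difference, subtract two copies of \eqref{D1} and use that $w_{ij}$ commutes with $O_{I\setminus\{i,j\}}$:
\be
i\partial_s\Delta_{I,ij}=[V_I,\Delta_{I,ij}]+[V_{I,j},\Delta_{I\setminus j,i}]+[V_{I,i},\Delta_{I\setminus i,j}] .
\ee
For $l\ne i$ we have $[w_{jl},\Delta_{I\setminus j,i}]=[w_{jl},\Delta_{I\setminus j,il}]$, whose norm is at most $2\Lambda d_2$. For $l=i$ the norm is at most $2\Lambda d_1$. The two source terms together are thus bounded by $4\Lambda d_2+4\Lambda d_1/(N-1)$. Gr\"onwall's inequality, \eqref{final} and \eqref{d1} give
\be\label{d2}
d_2(s)\le\frac{k(k+1)}{N(N-1)}\,e^{4\Lambda\tau}.
\ee

\section{Control of the truncated evolution}

\subsection{Evaluating the error of correlation functions}

Consider $f(s)=\langle\Phi(s)|O(s)|\Phi(s)\rangle$ along the truncated evolution. At $s=0$ this is the exact expectation value at time $t$, and at $s=t$ it is the truncated one. Since $\partial_s\Phi=-iV\Phi+iR$,
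\be
|\partial_sf|\le2\,|\langle O\Phi|R\rangle| .
\ee
The operator $O-\Delta_i$ commutes with $Q_i$, and $Q_i\Phi=0$. Using this for one and for two particles,
\be\label{QO}
Q_iO\Phi=Q_i\Delta_i\Phi,\qquad Q_iQ_jO\Phi=Q_iQ_j\Delta_{ij}\Phi .
\ee
We estimate the overlap in two ways.

First, by \eqref{eom1}, $R=R_1+R_2$, where $R_n$ has exactly $n$ particles in the range of $Q$. With $\eta_n=\|R_n\|$ we have $\eta^2=\eta_1^2+\eta_2^2$. The decompositions $R_1=\sum_iQ_iR_1$ and $R_2=\sum_{i<j}Q_iQ_jR_2$ are orthogonal. Therefore \eqref{QO} and the Cauchy--Schwarz inequality give
\be
|\langle O\Phi|R\rangle|\le d_1\sqrt N\,\eta_1+d_2\sqrt{N(N-1)/2}\;\eta_2 .
\ee

Second, we use the identity $1-\cP=\sum_iQ_i\big(1+\sum_{j\ne i}Q_j\big)^{-1}$. The inverse is a contraction on the particles other than $i$. From $R=(1-\cP)R$, together with \eqref{dual}, \eqref{supp} and \eqref{QO},
\be
|\langle O\Phi|R\rangle|\le\sum_i\|\Delta_i\Pi_i\Phi\|_\pi\|Q_iR\|_\infty\le k\,\kappa(\tau)\,S\mu,\qquad \mu=\|Q_1R\|_\infty .
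\ee
The last step uses \eqref{dpi} and permutation invariance. The number $\mu^2$ is the largest eigenvalue of the one-particle operator
\be\label{Y}
Y=\tr_{\rm rest}|Q_1R\rangle\langle Q_1R| .
\ee
Like the error of \cite{LF}, $Y$ is determined by the orbitals and by the reduced density matrices of up to three particles.

Integrating over $s$ yields the error monitor
\be\label{monitor}
\mathcal E_O(t)\le2k\int_0^tds\;\min\left\{\frac{e^{2\Lambda\tau}\eta_1}{\sqrt N}+\frac{(k+1)e^{4\Lambda\tau}\eta_2}{\sqrt{2N(N-1)}}\,,\ \ \kappa(\tau)\,S\mu\right\}.
\ee
Its derivation used \eqref{eom1} but not the choice of $\Xi$. It therefore also applies to unregularized MCTDHB, and to the propagation of \cite{LF} with added orbitals, as long as their solutions exist. The norm estimate would give $2\int\eta\,ds$. At fixed $\Lambda t$, Eq.~\eqref{monitor} improves on it by a factor of order $N^{-1/2}$ for $\eta_1$, and of order $N^{-1}$ for $\eta_2$.

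As a check, take $M=1$ and $\delta=0$, which is the Hartree equation. Then $\eta_1=0$ and $\eta_2^2\le N\Lambda^2/(2N-2)$, so that
\be\label{hartree}
\mathcal E_O(t)\le\frac{k(k+1)}{4(N-1)}\big(e^{4\Lambda t}-1\big).
\ee
This recovers the known $1/N$ rate of the mean-field limit \cite{ES}, although $\eta$ itself does not tend to zero as $N\to\infty$.

\subsection{Adding and removing orbitals}

Suppose that $m$ unoccupied orbitals are added, so that $Q$ is replaced by $Q'\le Q$. Neither $\Phi$ nor $\omega$ changes. By \eqref{eom2}, the vector $Q_1R$ is replaced by $Q_1'R$, and $Y$ by $Q'YQ'$. Let $y_1^2\ge y_2^2\ge\dots$ be the eigenvalues of $Y$. By the min--max principle, the smallest possible new value of $\mu$ is $y_{m+1}$. It is attained by adding the $m$ leading eigenvectors of $Y$, or all those with $y_a>0$ if there are fewer. This eigenvector rule, which is of the type proposed in \cite{MB}, is thus the global minimizer of the monitor $\mu$. Its effect can be quantified, because
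\be
\sum_ay_a=\|Q_1R\|_\pi\le\|V_1\Pi_1\Phi\|_\pi\le\Lambda S .
\ee
After the addition we therefore have
\be\label{add}
\mu\le\frac{\Lambda S}{m+1}.
\ee

To reduce the number of orbitals to $m$, set $\zeta=\sigma_{m+1}$, with $\zeta=0$ if $\gamma$ has rank at most $m$. Define
\be
L=\sum_{a:\,\sigma_a>\zeta}\Big(1-\frac{\zeta}{\sigma_a}\Big)|\phi_a\rangle\langle\phi_a| .
\ee
We apply to every particle the channel $\mathcal N$ with Kraus operators $L+|\varnothing\rangle\langle\varnothing|$ and $|\varnothing\rangle\langle e|(\Pi-L^2)^{1/2}$, where $e$ runs over an orthonormal basis of $\mathfrak h$. In second quantization this is ordinary linear loss, with transmission amplitude $(1-\zeta/\sigma_a)_+$ for the mode $\phi_a$. It preserves permutation invariance and the Bose symmetry of the surviving particles. The SPDM becomes $L\gamma L$, so that $\sigma_a\to(\sigma_a-\zeta)_+$. At most $m$ orbitals remain occupied, and we discard the others. The Schmidt sum decreases by
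\be\label{drop}
D=\sum_a\min(\sigma_a,\zeta)\ge m\zeta .
\ee

To find the resulting change of $f$, apply the channel to one particle at a time. Just before it acts on particle $j$, the marginal of that particle is still $\gamma$. If $\Phi'$ is a purification of the state at this stage, projected with $\Pi_j$, then
\be
\|\Phi'\|_\pi=S,\qquad \|(1-L_j)\Phi'\|_\infty\le\zeta .
\ee
The adjoint channel leaves $O-\Delta_j$ invariant. By \eqref{supp}, it maps $\Delta_j$ to $L_j\Delta_jL_j$. The step for particle $j$ thus changes $f$ by
\be
\langle(L_j-1)\Phi'|\Delta_jL_j\Phi'\rangle+\langle\Delta_j\Phi'|(L_j-1)\Phi'\rangle .
\ee
By \eqref{dual} and \eqref{dpi}, this is at most $2k\kappa S\zeta/N$ in modulus. Summing over $j$, a removal at time $s$ adds to the right side of \eqref{monitor} the computable term
\be\label{remove}
2k\,\kappa(\tau)\,S\,\zeta ,
\ee
where $S$ is taken before the removal.

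We also need a cruder estimate. The state after one application of $\mathcal N$ is the projector onto a vector at distance $\|(1-L_j)\Phi'\|\le D$ from the purification, plus a positive remainder of trace at most $2D$. Each application therefore changes $\varrho$ by at most $4D$ in trace norm, and the whole removal by at most $4ND$. All these statements hold also for $\gamma$ of infinite rank, provided that $S<\infty$.

\subsection{Determining the orbitals dynamically}

Choose $m\ge1$ and $\delta\in(0,\infty]$, and define the tolerance
\be
\theta(s)=\frac{2\Lambda S_0e^{\Lambda s}}{m}.
\ee
An \emph{update} consists of a removal down to at most $m$ orbitals, followed by the addition of at most $m$ orbitals. We perform an update at $t_0=0$. We then integrate \eqref{eom1} and \eqref{eom2} until $\mu$ reaches $\theta$, update again, and so on. Call the update times $t_n$. At most $M=2m$ orbitals are ever propagated.

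By \eqref{S}, the quantity $e^{-\Lambda s}S(s)$ does not increase between updates. At the $n$th update it drops by $e^{-\Lambda t_n}D_n$. Since it is nonnegative, \eqref{drop} gives
\be\label{budget}
S(s)\le S_0e^{\Lambda s},\qquad m\sum_ne^{-\Lambda t_n}\zeta_n\le\sum_ne^{-\Lambda t_n}D_n\le S_0 ,
\ee
regardless of the number of updates. By \eqref{add}, $\mu\le\theta/2$ directly after an update. Hence $\mu\le\theta$ at all times, and between consecutive updates $\mu$ increases by at least $\Lambda S_0/m$.

The update times cannot accumulate. Suppose that $t_n\to t_*<\infty$. Between updates, $\Phi$ and $P$ move with bounded speed, since $\|V\|$ and $\|\Xi\|$ are bounded at fixed $N$ and $\delta$. The jumps of $\varrho$ are summable in trace norm, because $\sum_nD_n<\infty$ by \eqref{budget}. Thus $\varrho$ has a trace-norm limit at $t_*$. The expression \eqref{eom2} for $Q_1R$ is Lipschitz in $\Phi$ and $Q$. The change of $\mu$ between $t_n$ and $t_{n+1}$ is therefore at most
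\be
{\rm const}\times(t_{n+1}-t_n)+\Big(\tr\big\{[V_1(t_{n+1})-V_1(t_n)]^2\varrho(t_n)\big\}\Big)^{1/2},
\ee
where $\varrho(t_n)$ is the state after the update. This tends to zero, because $V_1$ is bounded and strongly continuous and $\varrho(t_n)$ converges. That contradicts the increase by $\Lambda S_0/m$. The scheme is thus defined for all times.

It remains to add up the errors. The second entry of \eqref{monitor} contributes at most
\be\label{part1}
2k\int_0^tds\,\kappa(t-s)\,S_0e^{\Lambda s}\,\theta(s)=\frac{4kS_0^2}{m}\,e^{2\Lambda t}\big(\Lambda t+\Lambda^2t^2\big).
\ee
By \eqref{remove} and \eqref{budget}, the removals contribute at most
\be\label{part2}
2k(1+2\Lambda t)\,e^{2\Lambda t}S_0\sum_ne^{-\Lambda t_n}\zeta_n\le\frac{2kS_0^2}{m}\,e^{2\Lambda t}(1+2\Lambda t).
\ee
Using $1+4x+2x^2\le(1+2x)^2$ for the sum, we arrive at our main result. \emph{Let $w$ satisfy \eqref{w}, and let the initial $N$-boson state be pure or mixed with $S_0=\tr\sqrt{\gamma(0)}<\infty$. For every even $M\ge2$ and every $\delta\in(0,\infty]$, the scheme propagates at most $M$ orbitals and makes finitely many updates in any finite time. For all $t\ge0$ and all observables \eqref{O},}
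\be\label{main}
\boxed{\ \mathcal E_O(t)\le4k\,(1+2\Lambda t)^2e^{2\Lambda t}\,\frac{S_0^2}{M}\ }
\ee
\emph{For an initial state in $M_0$ orbitals, $S_0^2$ may be replaced by $M_0$.}

With $k=1$, this bounds the trace-norm error of the SPDM, and hence also the fraction of lost particles. The right side contains neither $N$, nor $h$, nor $\delta$, nor the smallest occupation. During a run, \eqref{monitor} and \eqref{remove} give a certificate that is never larger than \eqref{main}.

\subsection{Keeping the state pure}

Under one further assumption the loss can be avoided, at the price of more orbitals. Suppose that the commutators $[h(t),A_\alpha]$ form a family with
\be
c([h,A])\le\nu\sqrt\Lambda .
\ee
On a lattice with bounded hopping matrix $T$ and an arbitrary on-site trap, this holds with $\nu=2\|T\|$. In the interaction picture, \eqref{CS} then gives $\|\partial_sV_1\|\le2\nu\Lambda$.

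Take $\delta=\infty$, so that $Q$ is constant between updates and $\mu=\|Z_1\|_\infty$. Let $\bar V$ be obtained from $V$ by replacing each $w_{ij}$ with $(1-Q_i)(1-Q_j)w_{ij}(1-Q_i)(1-Q_j)$. Then $i\partial_s\Phi=\bar V\Phi$. Split $\bar V=\bar V_1+\bar V'$, where $\bar V'$ collects the terms without particle $1$. We find
\be
i\partial_sZ_1=\bar V'Z_1+Q_1\big([V_1,\bar V']+V_1\bar V_1+i\partial_sV_1\big)\Phi .
\ee
The first term leaves the Schmidt coefficients unchanged. Each $w_{1j}$ commutes with all but $N-2$ terms of $\bar V'$, so that $\|[V_1,\bar V']\|\le2\Lambda^2$. Also $\|V_1\bar V_1\|\le\Lambda^2$. Hence $\mu$ changes at a rate of at most $\Lambda(3\Lambda+2\nu)$. Since it must increase by $\Lambda S_0/m$ between updates, the number of updates up to time $t$ is at most
\be\label{count}
1+(3\Lambda+2\nu)\,mt/S_0 ,
\ee
for every $N$.

Now start from a pure state in $M_0$ orbitals and omit all removals. The state remains a pure $N$-boson state of the form used in \cite{LF}. Equations \eqref{S}, \eqref{add} and \eqref{count} still hold, and the term \eqref{part2} is absent. We conclude that
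\be\label{pure}
\mathcal E_O(t)\le\frac{4kM_0}{m}\,e^{2\Lambda t}\big(\Lambda t+\Lambda^2t^2\big),\qquad M(t)\le M_0+m+(3\Lambda+2\nu)\,m^2t .
\ee
Accuracy $\varepsilon$ is thus reached with $O(\varepsilon^{-2})$ orbitals, independently of the particle number and of the size of the lattice.

\subsection{Optimality of the rate}

Any state in $M$ orbitals, pure or mixed, has an SPDM of rank at most $M$. We use the following form of Mirsky's theorem \cite{Bhatia}: the trace-norm distance from a positive operator to any operator of rank at most $M$ is at least the sum of its eigenvalues beyond the $M$ largest. We apply it to two exactly solvable systems with $h=0$.

Let $N\ge4$ be even. Let $\Omega$ consist of the points $(j,z)$ with $1\le j\le J$ and $z\in\{\pm1\}^K$, together with $K$ further sites $l$. Define functions $a_l$ and $b_l$ as follows. The function $a_l$ equals $z_l/\sqrt K$ at $(j,z)$ and vanishes on the further sites, and $b_l$ is the indicator of site $l$. The choice $A_{l,\pm}=\sqrt{\Lambda/2}\,(a_l\pm b_l)$ with $\epsilon_{l,\pm}=\pm1$ satisfies \eqref{w}. It couples $(j,z)$ to site $l$ with strength $\Lambda z_l/\sqrt K$, and there is no other interaction.

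Let $\phi_j$ be the normalized indicator of the points with first label $j$. The $JK$ functions $z_l\phi_j$ are orthonormal. We start from the equal superposition, over all $j$ and $l$, of the Fock states with $N/2$ bosons in $\phi_j$ and $N/2$ on site $l$. This state occupies $J+K$ orbitals. In the branch $(j,l)$, the orbital $\phi_j$ evolves into
\be
\cos\beta\;\phi_j-i\sin\beta\;z_l\phi_j,\qquad \beta=\frac{N\Lambda t}{2(N-1)\sqrt K}.
\ee
Different branches differ in at least two particles and do not interfere in $\gamma$. The compression of $\gamma(t)$ to the span of the $z_l\phi_j$ is therefore $\sin^2\beta/(2JK)$ times the identity. Compression increases neither the rank nor the trace norm. If $JK\ge2M$, every $M$-orbital state thus has an SPDM error of at least $\frac14\sin^2\beta$.

For $\Lambda t\le1$ we have $\Lambda t/(2\sqrt K)\le\beta\le2/3$, and so $\frac14\sin^2\beta\ge\Lambda^2t^2/(19K)$. Given an even $M_0$ and $M_0\le M\le M_0^2/8$, take $J=M_0/2$ and $K=\lceil4M/M_0\rceil$. Then $J+K\le M_0$, $JK\ge2M$ and $K\le5M/M_0$. Hence, for every even $N\ge4$ and every $M$-orbital approximation $\gamma_M$,
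\be\label{lower}
\|\gamma(t)-\gamma_M\|_{\rm tr}\ge\frac{\Lambda^2t^2}{100}\,\frac{M_0}{M}.
\ee

This example also shows why the norm estimate is insufficient. At $t=0$, with the initial orbitals, $\|Z_1\|^2\ge\Lambda^2/(8K)$. The projection of $Z_1$ onto the span of the $\chi_a$ carries the fraction $1/K$ of this weight, and the orbital motion can cancel only that part. Since $2\eta^2\ge N\|Q_1R\|^2$, the error $\eta$ is of order $\sqrt N$ for $K\ge2$.

The rate $1/M$ cannot be improved for $M\gg M_0^2$ either, if the bound is to hold for all $N$. Put two bosons in the uniform orbital on $2M+1$ sites, with $w=\Lambda\delta_{xy}$. Their wave function at time $t$ is $[1+(e^{-i\Lambda t}-1)\delta_{xy}]/(2M+1)$. Its SPDM has $2M$ eigenvalues equal to $4\sin^2(\Lambda t/2)/(2M+1)^2$. Every $M$-orbital state therefore has an error of at least $4\sin^2(\Lambda t/2)/(9M)$, although $M_0=1$.

\section{Summary}

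We have turned the instantaneous error of Lee and Fischer into a bound on correlation functions that stays useful at large particle number, Eq.~\eqref{monitor}. Adding the leading eigenvectors of the residual density matrix, and removing orbitals by a weak loss, gives a truncated dynamics that exists for all times and passes through singular SPDMs. Its error is at most proportional to $M_0/M$ for every $N$ and every initial state in $M_0$ orbitals, Eq.~\eqref{main}. Equation~\eqref{lower} shows that this dependence is optimal.

These are worst-case statements about the number of orbitals. Particular systems may converge faster, and we do not claim that the dependence on time is sharp. The number of configurations still grows with $N$, and the loss requires a density operator in place of a wave function unless \eqref{pure} applies. Errors of time discretization are not included. The contact interaction in the continuum, for which $\eta$ itself is infinite, lies outside assumption \eqref{w}.

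For a gas that starts as a pure condensate, the results are used as follows. One first solves the Hartree equation, whose error is certified by \eqref{monitor} and is at most \eqref{hartree}. If that is not accurate enough, for example because $N$ is moderate, one restarts the adaptive scheme with $S_0=1$. Any even $M\ge4(1+2\Lambda t)^2e^{2\Lambda t}/\varepsilon$ then gives the SPDM up to time $t$ with trace-norm error at most $\varepsilon$, whether or not the gas fragments on the way.

\end{document}
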